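\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\RHom}{\RR\cH om}
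\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Cyc}{CC}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{Irregularity of hypergeometric and holonomic systems
in arbitrary growth classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the irregularity complex, along a hyperplane, of any
holonomic system with polynomial coefficients when Gevrey series are
replaced by the series of an arbitrary growth class. At each point a
finite list of growth rates determines the complex for all classes at
once. For classes invariant under dilations we give a necessary and
sufficient condition for the complex to be a perverse sheaf. For
hypergeometric (GKZ) systems with any parameter we compute the exact
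Gevrey types of the solutions at generic points.
\end{abstract}

\section*{Introduction}

Let $0<a<b$ be coprime integers and let $\beta\in\CC$. The equations
$$(\partial_1^b-\partial_2^a)\varphi=0,\qquad
(ax_1\partial_1+bx_2\partial_2-\beta)\varphi=0$$
form the hypergeometric system $M_A(\beta)$ of the matrix
$A=(a\,\,b)$. M.C. Fern\'andez-Fern\'andez and F.J. Castro-Jim\'enez
\cite{FC1} computed its irregularity complex of Gevrey order $s$ along
$Y=(x_2=0)$. The complex vanishes for $s<b/a$. For $s\geq b/a$ it is a
local system of rank $a$ on $Y\setminus\{0\}$, extended by zero, and
so it is perverse.

Later work has enlarged the family of systems. All affine monomial
curves are treated in \cite{FC2}. For general matrices the slopes are
determined in \cite{SW} and \cite{Fer}. The dimension of the space of
Gevrey solutions at a generic point is computed in \cite{Fer} for
generic parameters and in \cite{BF} for all parameters, and its upper
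semicontinuity is proved in \cite{Tan}. For a general holonomic module
one has the perversity theorem of Z. Mebkhout \cite{Meb}, the
comparison of slopes by Y. Laurent and Z. Mebkhout \cite{LM}, and the
modules of vanishing cycles of \cite{Lau2}. These results measure a
series by its Gevrey order. In one variable the index theorems of
J.P. Ramis \cite{Ram} (see also \cite{LP}) take the Gevrey type into
account as well.

Here we allow both the system and the growth condition to be general.
Let $M$ be a holonomic module over the Weyl algebra in $n$ variables
and let $Y=(t=0)$, where $t=x_n$. Let $\Lambda\subset\CC[[t]]$ be a
{\em growth class} (Definition \ref{class}). Gevrey series of given
order, Gevrey series of given order and type, and Denjoy--Carleman
classes are examples. We obtain the following results on the
corresponding irregularity complex $\Irr_Y^\Lambda(M)$.

\begin{enumerate}
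\item At {\em every} point $p\in Y$ there is a unique finite family of
triples $(i,\delta,\delta')$, independent of $\Lambda$, such that
$$\Irr_Y^\Lambda(M)_p\simeq\bigoplus_{(i,\delta,\delta')}
\Big[\Lambda_\delta/\Lambda_{\delta'}\xrightarrow{\ 1-t\ }
\Lambda_\delta/\Lambda_{\delta'}\Big][-i].$$
A rate $\delta=(s,c)$ stands for the growth $c^kk!^{s-1}$, and
$\Lambda_\delta$ is $\Lambda$ rescaled by this growth (Theorem
\ref{stalks}).

\item If $\Lambda$ is invariant under dilations of $t$, then
$\Irr_Y^\Lambda(M)$ is perverse if and only if, for each slope $s$ of
$M$, the class $\Lambda$ rescaled by $k!^{s-1}$ is generated by
eventually monotone sequences. In that case the complex is a step of
the Gevrey filtration. Otherwise some stalk has infinite-dimensional
cohomology (Theorem \ref{perverse}).

\item For $M_A(\beta)$, with $A$ pointed and $\beta$ arbitrary, the
types $c$ at a generic point are read off from the critical points of
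explicit functions attached to the faces of a polytope (Theorem
\ref{gkz}). For $A=(a\,\,b)$ we obtain all the cohomology, at all
points and in all classes (Corollary \ref{plane}).
\end{enumerate}

Several of our tools are borrowed. We pass to difference equations by
the algebraic Mellin transform of F. Loeser and C. Sabbah \cite{LS}.
We show that a complex vanishes by making its support finite and then
taking a direct image, a strategy that comes from Mebkhout's work on
the comparison theorem \cite{Meb89}. The formal Borel transform was
applied to hypergeometric series in \cite{CFKT}. The triples come from
S. Barannikov's normal form of a filtered complex \cite{Bar}.

Sections \ref{sec-classes} and \ref{sec-sol} contain the definitions
and some elementary lemmas. Section \ref{sec-red} reduces vanishing
statements for $M$ to first order recurrences. In Section
\ref{sec-complex} we deduce a formula for $\Irr_Y^\Lambda(M)$ and the
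perversity criterion. Section \ref{sec-stalks} deals with the stalks,
and Section \ref{sec-gkz} with hypergeometric systems.

\section{Growth classes}\label{sec-classes}

We write a series as $u=\sum_{k\geq0}u_kt^k$, and we put
$u*v=\sum u_kv_kt^k$ and ${\bf 1}=\sum t^k$. The letter $C$ denotes
positive constants.

\begin{definition}\label{class}
A {\em growth class} is a vector space $\Lambda$ with
$\CC\{t\}\subset\Lambda\subset\CC[[t]]$ such that:
\begin{enumerate}
\item[(G1)] $\Lambda$ is stable under $\partial_t$ and under
multiplication by $\CC\{t\}$;
\item[(G2)] if $u\in\Lambda$ and $|v_k|\leq|u_k|$ for all $k$, then
$v\in\Lambda$;
\item[(G3)] if $u\in\Lambda$, then $u(\rho t)\in\Lambda$ for some
$\rho>1$.
\end{enumerate}
It is {\em dilation invariant} if (G3) holds with every $\rho>1$.
\end{definition}

A sequence $(\lambda_k)$ is {\em subexponential} if
$\limsup|\lambda_k|^{1/k}\leq1$. By (G2) and (G3), the multiplier
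$u\mapsto\lambda*u$ then preserves every growth class.

For $\gamma=(s,c)$ with $c>0$ we put $e_\gamma(k)=c^kk!^{s-1}$ and
$e_\gamma=\sum e_\gamma(k)t^k$. We order the sets of {\em rates}
$$\Gamma=\QQ_{>1}\times\RR_{>0}\ \subset\
\overline\Gamma=\QQ_{>1}\times\RR_{\geq0}$$
lexicographically. The Gevrey series of order $s$ form a dilation
invariant class $G(s)$ for $1\leq s\leq\infty$, with $G(1)=\CC\{t\}$
and $G(\infty)=\CC[[t]]$. For $\gamma=(s,c)\in\Gamma$, the series of
order $s$ and type less than $c$ form the growth class
$$G(\gamma)=\{u:\ \limsup|u_k/k!^{s-1}|^{1/k}<c\}.$$
We call the $G(s)$ and the $G(\gamma)$ {\em Gevrey classes}. A
positive non-decreasing sequence $w$ with $w_{k+1}\leq C^{k+1}w_k$
defines the dilation invariant {\em Denjoy--Carleman class}
$$\Lambda\{w\}=\{u:\ \limsup|u_k/w_k|^{1/k}<\infty\}.$$

For a growth class $\Lambda$ and $\delta\in\overline\Gamma$ we set
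$$\Lambda_\delta=\{h:\ h*e_\gamma\in\Lambda\mbox{ for some }
\gamma\in\Gamma\mbox{ with }\gamma>\delta\},\qquad
\Lambda_\infty=\CC[t].$$
These spaces decrease as $\delta$ increases. They satisfy (G2) and
(G3), and they are stable under $t$. If $\delta\in\Gamma$, then (G3)
gives $\Lambda_\delta=\{h: h*e_\delta\in\Lambda\}$. For a
$\CC[t]$--module $L$ we denote by $K(L)$ the complex
$L\xrightarrow{1-t}L$, placed in degrees $0$ and $1$.

\begin{definition}
The class $\Lambda$ is {\em monotone at} $\delta\in\overline\Gamma$ if
for each $h\in\Lambda_\delta$ there is $v\in\Lambda_\delta$ such that
$|h_k|\leq v_k$ for all $k$ and the sequence $(v_k)$ is eventually
monotone.
\end{definition}

Gevrey classes are monotone at every $\delta$. This is clear for
$\CC[[t]]$, and for the others it holds because each sequence
$c^kk!^\sigma$ is eventually monotone.

\begin{lemma}\label{scalar}
Let $\delta\in\overline\Gamma$. The space
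$H^0K(\Lambda_\delta/\CC[t])$ is spanned by ${\bf 1}$ if
${\bf 1}\in\Lambda_\delta$, and it is zero otherwise. The space
$H^1K(\Lambda_\delta/\CC[t])$ is zero if $\Lambda$ is monotone at
$\delta$, and it has infinite dimension otherwise.
\end{lemma}

\begin{proof}
The first assertion is clear. Assume that $\Lambda$ is monotone at
$\delta$ and let $g\in\Lambda_\delta$. There are $\rho>1$ and
$v\in\Lambda_\delta$, monotone for $k\geq k_0$, with
$\rho^k|g_k|\leq v_k$. For $k\geq k_0$ put
$h_k=\sum_{k_0\leq j\leq k}g_j$ if $v$ is non-decreasing, and
$h_k=-\sum_{j>k}g_j$ otherwise. Then $|h_k|\leq Cv_k$ and
$(1-t)h\equiv g$ modulo $\CC[t]$. So $H^1=0$.

Now assume that $H^1$ has finite dimension, and let
$g\in\Lambda_\delta$ with all $g_k\geq0$. The classes of the series
$\sum k^ig_kt^k$, $i\geq0$, are linearly dependent. Hence there are a
monic polynomial $P$ and $h\in\Lambda_\delta$ with
$h_k-h_{k-1}=P(k)g_k$ for large $k$. The real parts $r_k$ of the $h_k$
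satisfy $r_k-r_{k-1}\geq g_k\geq0$ for large $k$. So $|r_k|$ is
eventually monotone. The sequence $v_k=|r_k|+|r_{k-1}|$, with finitely
many terms changed, is the required majorant of $g$.
\end{proof}

For $\delta=(s,c)\in\QQ\times\RR_{>0}$ we define
$\tau_\delta(u)=\sum_{k\geq1}ck^{s-1}u_{k-1}t^k$, so that
$\tau_\delta(h*e_\delta)=(th)*e_\delta$.

\begin{lemma}\label{rankone}
i) If $s\leq1$, then $1-\tau_\delta$ is bijective on every growth
class.\\
ii) If $s>1$ and $\Lambda$ is a Gevrey class, then $1-\tau_\delta$ is
surjective on $\Lambda/\CC\{t\}$. Its kernel is spanned by $e_\delta$
if $e_\delta\in\Lambda$, and it is zero otherwise.
\end{lemma}

\begin{proof}
In case {\em i)} the inverse $\sum_j\tau_\delta^j$ is dominated by
multiplication by $(1-ct)^{-1}$. In case {\em ii)} the operator is
conjugate to $1-t$ acting on $\Lambda_\delta/G(1)_\delta$. Apply Lemma
\ref{scalar} to $\Lambda$ and to $G(1)$.
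\end{proof}

We also need a construction from linear algebra. Let $\gamma$ run over
a totally ordered set. Let $W=(W_\gamma)$ be an increasing family of
subcomplexes of a bounded complex of sheaves of vector spaces. Let
$E=(E_\gamma)$ be a decreasing family of subcomplexes of a bounded
complex of vector spaces. Inside the tensor product of the two
complexes we put
$$W\star E=\sum_\gamma W_\gamma\otimes_\CC E_\gamma.$$

\begin{lemma}\label{star}
For $\gamma_1<\dots<\gamma_l$ there is an exact sequence
$$0\to\bigoplus_{j<l}W_{\gamma_j}\otimes E_{\gamma_{j+1}}\to
\bigoplus_{j\leq l}W_{\gamma_j}\otimes E_{\gamma_j}\to
\sum_{j\leq l}W_{\gamma_j}\otimes E_{\gamma_j}\to0.$$
The partial sums filter the last term with quotients
$(W_{\gamma_j}/W_{\gamma_{j-1}})\otimes E_{\gamma_j}$, where
$W_{\gamma_0}=0$. A morphism $W\to W'$ which is a quasi-isomorphism
for each $\gamma$ induces a quasi-isomorphism
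$W\star E\to W'\star E$.
\end{lemma}

\begin{proof}
Choose graded vector spaces $V_i$ with
$E_{\gamma_j}=\bigoplus_{i\geq j}V_i$. Forgetting differentials, the
sum equals $\bigoplus_iW_{\gamma_i}\otimes V_i$, and the first two
assertions follow. The third follows from the first by a direct limit.
\end{proof}

\section{Solutions of a holonomic system in a growth class}
\label{sec-sol}

Let $X=\CC^n$ and $m=n-1$. We write $y=(x_1,\dots,x_m)$, $t=x_n$,
$\theta=t\partial_t$ and $Y=(t=0)$. We denote by $D$ the complex Weyl
algebra of order $n$. Throughout, $M$ is a holonomic left $D$--module.

For a complex manifold $\Omega$, let $\cO_\Omega^\Lambda$ be the sheaf
of series $f=\sum f_kt^k$, with $f_k$ holomorphic, such that each
point has a neighborhood $U$ with $\sum(\sup_U|f_k|)t^k\in\Lambda$. We
put
$$\cQ_\Omega^\Lambda=\cO_\Omega^\Lambda/\cO_\Omega^{G(1)},\qquad
\cQ_\Omega=\cQ_\Omega^{G(\infty)},\qquad
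\cQ_\Omega^\gamma=\cQ_\Omega^{G(\gamma)}.$$
By (G1) and the Cauchy estimates, $\cO_Y^\Lambda$ is a
$\cD_X$--submodule of the formal completion $\cO_{\widehat{X|Y}}$, and
it contains $\cO_{X|Y}$. Condition (G3) has a geometric meaning: it is
forced if the stalk at $0$ is to be preserved by the change of
equation $t\mapsto(1+x_1)t$.

\begin{definition}
The {\em irregularity complex of $M$ along $Y$ in the class $\Lambda$}
is
$$\Irr_Y^\Lambda(M)=\RHom_{\cD_X}(\cD_X\otimes_DM,\cQ_Y^\Lambda)
=\RHom_D(M,\cQ_Y^\Lambda).$$
We write $\Irr_Y^{(s)}(M)$ if $\Lambda=G(s)$, and $\Irr_Y^\gamma(M)$
if $\Lambda=G(\gamma)$.
\end{definition}

We will use Mebkhout's theorem \cite[Th. 6.3.3 and Sec. 6]{Meb}: the
complexes $\Irr_Y^{(s)}(M)$ are perverse sheaves on $Y$, and they form
an increasing filtration in that abelian category. Perverse sheaves
are normalized so that local systems lie in degree $0$. We denote the
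graded pieces by $\Gr_s(M)$. A number $s>1$ is a {\em slope} of $M$ on
an open set $U\subset Y$ if $\Gr_s(M)|_U\neq0$.

The operator $t$ and all nonzero polynomials in $\theta$ act
bijectively on $\cQ_Y^\Lambda$. Inverting them in $D$ gives the Ore
localization
$$R=\bigoplus_{j\in\ZZ}Bt^j,\qquad t\theta=(\theta-1)t,$$
where $B$ is the Weyl algebra in the variables $y$ over the field
$\CC(\theta)$. The ring $R$ is flat over $D$, Noetherian, and of
finite global dimension. We call an $R$--module {\em holonomic} if it
is holonomic over $B$. The next lemma is in the spirit of \cite{LS},
and it also holds for right modules. For the basic facts on Weyl
algebras over a field of characteristic zero see \cite{Bj}.

\begin{lemma}\label{mellin}
An $R$--module $N$ is holonomic if and only if $N\simeq R\otimes_DM'$
for some holonomic $D$--module $M'$.
\end{lemma}

\begin{proof}
If $M'$ is holonomic, so is $M'[t^{-1}]$. Let $(F_j)$ be a good
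filtration of $M'[t^{-1}]$ for the Bernstein filtration, and let $N_j$
be the $\CC(\theta)$--span of $F_j$ in $R\otimes_DM'$. Choose a basis
of $N_j$ coming from $F_j$. Its products with
$1,\theta,\dots,\theta^j$ lie in $F_{3j}$ and are linearly independent
over $\CC$. Hence $(j+1)\dim_{\CC(\theta)}N_j=O(j^{m+1})$. By
Bernstein's criterion $R\otimes_DM'$ is holonomic over $B$.

Conversely, let $N$ be holonomic. There is an exact sequence
$$0\to R\otimes_BN\to R\otimes_BN\to N\to0,$$
whose first map is $r\otimes x\mapsto r\otimes x-rt^{-1}\otimes tx$.
The space $\Ext^i_R(R\otimes_BN,R)=\bigoplus_j\Ext^i_B(N,Bt^j)$
vanishes for $i\neq m$. For $i=m$ the first map induces on it the
identity minus a map of nonzero degree in $j$, and this is injective.
Thus $\Ext^i_R(N,R)=0$ for $i\neq n$, and so
$N\simeq\Ext_R^n(\Ext_R^n(N,R),R)$. Write $N=R\otimes_DM''$ with $M''$
finitely generated. Then $M'=\Ext_D^n(\Ext_D^n(M'',D),D)$ is
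holonomic, and $R\otimes_DM'\simeq N$ by flatness.
\end{proof}

By duality, for any bounded complex $\cF$ of sheaves of $R$--modules
we have
\begin{equation}\label{dual}
\RHom_D(M,\cF)\simeq N\otimes_R^L\cF\,[-n],\qquad
N=\Ext_D^n(M,D)\otimes_DR,
\end{equation}
and this $N$ is a holonomic right $R$--module.

\section{Reduction to one variable}\label{sec-red}

The sheaves $\cQ_\Omega^\Lambda$ are $\cD_\Omega$--modules on which
$t$ and the subexponential multipliers act, and holomorphic maps of
manifolds induce pull-back maps between them. An {\em admissible
complex} is a rule $\Omega\mapsto\cE_\Omega$ giving a bounded complex
whose terms are built from sheaves $\cQ_\Omega^\Lambda$ by direct
sums, cokernels of injective morphisms and directed unions. All the
morphisms involved, including the differentials, must commute with the
actions and pull-backs just listed. We write $\cE_\pt$ when $\Omega$
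is a point. The operators $\tau_\delta$ act on $\cE_\pt$.

\begin{theorem}\label{transfer}
There is a finite set $\Sigma\subset\QQ$, depending only on $M$, with
the following property. Let $\cE$ be an admissible complex such that
$1-\tau_\delta$ is a quasi-isomorphism of $\cE_\pt$ for all
$\delta\in\Sigma\times\RR_{>0}$. Then $\RHom_D(M,\cE_Y)=0$.
\end{theorem}

We first treat the generic points of $Y$.

\begin{lemma}\label{generic}
Let $N$ be a holonomic right $R$--module. There are a nonzero
$g_0\in\CC[y]$ and a finite set $\Sigma_0\subset\QQ$ with the
following property. If $g_0(p)\neq0$, then there are
$\delta_1,\dots,\delta_r\in\Sigma_0\times\RR_{>0}$ such that
$$N\otimes_R^L\cE_{Y,p}\,[-n]\simeq\bigoplus_{j=1}^r
\Big[\cE_\pt\xrightarrow{\ 1-\tau_{\delta_j}\ }\cE_\pt\Big],$$
naturally in the admissible complex $\cE$.
\end{lemma}

\begin{proof}
{\em Step 1: a Koszul complex.} Since $N$ is holonomic over $B$, there
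is a nonzero $g\in\CC[y,\theta]$ such that $N[g^{-1}]$ is free of
finite rank $r$ over $\CC(\theta)[y,g^{-1}]$. We fix a basis. In Step
2 we will replace $g$ by a multiple. Let $g_0(y)$ be the leading
coefficient of $g$ with respect to $\theta$, and let $g_0(p)\neq0$.

Let $S_p$ be the ring of fractions of $\CC[y,\theta]$ whose
denominators have a leading coefficient in $\theta$ that does not
vanish at $p$. It is stable under $\theta\mapsto\theta\pm1$. For
$\theta=k$ large, an element of $S_p$ is holomorphic and $O(k^C)$ on a
fixed neighborhood of $p$. So $S_p$ acts on $\cQ^\Lambda_{Y,p}$, and
therefore on $\cE_{Y,p}$. The localization
$N_p=N\otimes_{\CC(\theta)[y]}S_p$ is free over $S_p$.

By the Spencer resolution of $N_p$, the complex in the statement is
the Koszul complex of the commuting operators
$\nabla_1,\dots,\nabla_m,1-\tau$ on
$N_p\otimes_{S_p}\cE_{Y,p}=\cE_{Y,p}^r$, where
$$\nabla_i(x\otimes f)=x\otimes\partial_if-x\partial_i\otimes f,\qquad
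\tau(x\otimes f)=xt^{-1}\otimes tf.$$
In the basis we have $\nabla_i=\partial_i-J_i(y,\theta)$ and
$\tau=T(y,\theta)t$. The matrices $J_i$, $T$ and $T^{-1}$ have entries
in $S_p$, and they do not depend on $p$.

For large $k$, let $\Psi_k(y)$ be the fundamental matrix of the
integrable system $\partial_i\Psi=J_i(y,k)\Psi$ on a fixed small
polydisc around $p$, with $\Psi_k(p)={\rm Id}$. Since $\tau$ commutes
with the $\nabla_i$, we have
$\Psi_k(y)=T(y,k)\Psi_{k-1}(y)T(p,k)^{-1}$. Hence
\begin{equation}\label{crude}
\log\|\Psi_k(y)\|\leq Ck\log k.
\end{equation}

{\em Step 2: a sharper bound.} We claim that, for a suitable $g$ and
for $y$ near $p$,
\begin{equation}\label{sharp}
\|\Psi_k(y)^{\pm1}\|\leq k^Ce^{Ck|y-p|}.
\end{equation}
Fix $i$. By the cyclic vector lemma, a matrix
$P_i\in GL_r(\CC(y,\theta))$ transforms $\partial_i\Psi=J_i\Psi$ into
the companion system of an equation
$\partial_i^r\phi+\sum_{j=1}^rb_j\partial_i^{r-j}\phi=0$. For every
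$i$, we multiply $g$ by the numerators and denominators of the nonzero
$b_j$ and by the denominators of $P_i^{\pm1}$. Then
$P_i\in GL_r(S_p)$, and each nonzero $b_j$ satisfies
$b_j(y,k)=k^{d_j}(b_j^0(y)+O(1/k))$ near $p$, with $b_j^0(p)\neq0$.

Let $\nu$ be the maximum of $1$ and the numbers $d_j/j$. The vector
$\Phi=(k^{-j\nu}\partial_i^j\phi)_{0\leq j<r}$ satisfies
$$\partial_i\Phi=k^\nu(J(y)+o(1))\Phi$$
uniformly near $p$, where $J$ is a holomorphic companion matrix.

Suppose that $\nu>1$. Then $J(p)$ has a nonzero eigenvalue. Choose
$\omega\in\CC^*$ and $\epsilon>0$ such that
$J'=\omega J(p)-\epsilon$ has an eigenvalue with positive real part
and none on the imaginary axis. Apply Lyapunov's lemma to the stable
and unstable subspaces of $J'$. It gives a Hermitian form $H$, which
takes some positive value, with ${\rm Re}\,H(J'v,v)>0$ for all
$v\neq0$. This inequality survives small perturbations of $J'$.
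Consider a short segment $x_i=p_i+\lambda\omega$,
$0\leq\lambda\leq\lambda_0$, the other coordinates being those of $p$.
On it, for all large $k$,
$$\frac{d}{d\lambda}H(\Phi,\Phi)\geq2\epsilon k^\nu H(\Phi,\Phi).$$
So some solution grows along the segment by a factor at least
$C^{-1}e^{\epsilon\lambda_0k^\nu}$. This contradicts (\ref{crude}).

Hence $\nu=1$. By Gronwall's lemma, parallel transport along a segment
of length $l$ in the direction of $x_i$ has norm at most
$k^Ce^{Ckl}$. Joining $p$ and $y$ by $m$ such segments gives
(\ref{sharp}).

{\em Step 3: evaluation at $p$.} By (\ref{sharp}) and (G3), the map
$(f_k)\mapsto(\Psi_kf_k)$ is an automorphism of
$(\cQ^\Lambda_{Y,p})^r$. It conjugates $\partial_i$ to $\nabla_i$ and
commutes with evaluation at $p$. The homotopy operator of the
Poincar\'e lemma is bounded for the sup norm on a polydisc. So
evaluation at $p$ is a quasi-isomorphism from the Koszul complex of
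$\nabla_1,\dots,\nabla_m$ on $(\cQ_{Y,p}^\Lambda)^r$ to
$(\cQ_\pt^\Lambda)^r$. This property passes to direct sums, cokernels
of injections and directed unions, and hence to $\cE$. The complex in
the statement is therefore quasi-isomorphic to
$$\cE_\pt^r\xrightarrow{\ 1-T(p,\theta)t\ }\cE_\pt^r.$$

{\em Step 4: diagonalization.} By the cyclic vector lemma for
difference systems \cite{HS}, the system $f_k=T(p,k)f_{k-1}$ is
equivalent over $\CC(k)$ to a recurrence
$$\phi_{k+r}+q_{r-1}(k)\phi_{k+r-1}+\dots+q_0(k)\phi_k=0,\qquad
q_0\neq0.$$
We apply the Perron--Kreuser theorem (see \cite[Th. 2]{MS}). It gives,
for large $k$, a basis of solutions $\phi^{(j)}$ with
$\limsup|\phi^{(j)}_k/k!^{s_j-1}|^{1/k}=c_j$. Here the $1-s_j$ are the
slopes of the Newton polygon of the recurrence, and the $c_j>0$ are
the moduli of the roots of the characteristic equations of its edges.
In particular $|q_0(k)|\sim\prod_jc_jk^{s_j-1}$.

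Put $\delta_j=(s_j,c_j)$. The Casorati determinant is multiplied by
$\pm q_0(k)$ at each step, so its modulus is
$k^{O(1)}\prod_je_{\delta_j}(k)$. Thus the system has a fundamental
matrix $Z_k\,{\rm diag}(e_{\delta_j}(k))$, where $Z_k$ has
subexponential entries and $|\det Z_k|\geq k^{-C}$. By Cramer's rule
the entries of $Z_k^{-1}$ are subexponential too. So $(Z_k)$ defines
an automorphism of $\cE_\pt^r$, and
$Z_k^{-1}T(p,k)Z_{k-1}={\rm diag}(c_jk^{s_j-1})$. This gives the
isomorphism.

Finally, the denominator of $s_j$ is at most $r$, and $|s_j-1|$ is at
most the largest degree in $\theta$ of an entry of $T^{\pm1}$. So the
$s_j$ lie in a finite set independent of $p$.
\end{proof}

\begin{proof} {\bf [Theorem \ref{transfer}]}
By (\ref{dual}) it suffices to prove the same statement for
$N\otimes^L_R\cE_Y$, where $N$ is any holonomic right $R$--module. We
use induction on $m$. The case $m=0$ is Lemma \ref{generic}.

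Let $m\geq1$. After a linear change of the variables $y$, each line
parallel to the $x_m$--axis meets $(g_0=0)$ in a finite set. Write
$Y=Y'\times\CC$, and let $R'$ be the analogue of $R$ for $Y'$. By
Bernstein's theorem on direct images, over the field $\CC(\theta)$,
the kernel and the cokernel of $\partial_m:N\to N$ are holonomic
$R'$--modules. Let $\Sigma$ be the union of $\Sigma_0$ and the two
finite sets attached to them by induction. Let $\cE$ satisfy the
hypothesis for this $\Sigma$.

Fix $p'\in Y'$ and put $\ell=\{p'\}\times\PP^1$. Let $\widetilde\cE$
be the restriction to $\ell$ of the complex $\cE_{Y'\times\PP^1}$
localized along $(x_m=\infty)$. It is a complex of sheaves of
$R$--modules. We claim that the natural map
\begin{equation}\label{liouville}
\cE_{Y',p'}[x_m]\longrightarrow\RR\Gamma(\ell,\widetilde\cE)
\end{equation}
is a quasi-isomorphism. Cohomology on the compact space $\ell$
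commutes with direct limits, so it is enough to check this for the
sheaves $\cO^\Lambda$. Take a neighborhood $U$ of $p'$ and a series
$u\in\Lambda$ with positive coefficients. Let $V$ be the Banach space
of sequences $(f_k)$ in $\cO(U)$ with $\sup_k\sup_U|f_k|/u_k<\infty$.
The restriction of $\cO^\Lambda$ to $\ell$ is the direct limit, over
$(U,u)$, of the sheaves of $V$--valued holomorphic functions on
$\PP^1$. If poles at $\infty$ are allowed, such a sheaf has global
sections $V[x_m]$ and no higher cohomology, by the same Cauchy
integrals as for $V=\CC$. This proves the claim.

Put $\cK=N\otimes_R^L\widetilde\cE$. Using a finite resolution of $N$
by finitely generated projective modules, we get from
(\ref{liouville})
$$\RR\Gamma(\ell,\cK)\simeq N\otimes_R^L\cE_{Y',p'}[x_m]\simeq
\big[N\xrightarrow{\partial_m}N\big]\otimes^L_{R'}\cE_{Y',p'}.$$
The last complex is zero by induction. On the other hand, by Lemma
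\ref{generic} the cohomology of $\cK$ is supported on a finite set,
formed by $\infty$ and the zeros of $g_0$ on $\ell$. So
$\RR\Gamma(\ell,\cK)$ is the direct sum of the stalks of $\cK$, and
all of them vanish. As $p'$ is arbitrary, $N\otimes^L_R\cE_Y=0$.
\end{proof}

\begin{corollary}\label{gap}
Let $\Lambda\subset\Lambda'$ be Gevrey classes that contain the same
series $e_\delta$, $\delta\in\Sigma\times\RR_{>0}$. Then
$\Irr^\Lambda_Y(M)\to\Irr^{\Lambda'}_Y(M)$ is an isomorphism.
\end{corollary}

\begin{proof}
Apply Theorem \ref{transfer} and Lemma \ref{rankone} to
$\cQ^{\Lambda'}/\cQ^\Lambda$.
\end{proof}

In particular $M$ has finitely many slopes $s_1<\dots<s_l$ on $Y$, all
of them rational. Moreover $\Irr_Y^{(s)}(M)=\Irr_Y^{(s_j)}(M)$, where
$s_j$ is the largest slope not exceeding $s$. If there is no such
slope the complex is zero.

\section{Description of $\Irr_Y^\Lambda(M)$}\label{sec-complex}

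Fix a finite resolution $P_\bullet$ of $M$ by finitely generated
projective $D$--modules. For $\gamma\in\Gamma$, the complex
$W_\gamma=\cH om_D(P_\bullet,\cQ_Y^\gamma)$ represents
$\Irr_Y^\gamma(M)$, and it increases with $\gamma$. For a growth class
$\Lambda$ and $\delta\in\overline\Gamma$ consider the complex
$$E_\delta=\big[\CC\oplus\Lambda_\delta\longrightarrow
\Lambda_\delta\big],\qquad(\lambda,h)\mapsto\lambda+(1-t)h,$$
in degrees $0$ and $1$. Its subcomplex $\CC\oplus\CC[t]\to\CC[t]$ is
acyclic, so $E_\delta\simeq K(\Lambda_\delta/\CC[t])$. We also have
$E_\delta=\bigcup_{\gamma>\delta}E_\gamma$. The next formula separates
the module, which enters only through $W$, from the class, which
enters only through $E$.

\begin{theorem}\label{formula}
For every growth class $\Lambda$ there is an isomorphism
$$\Irr_Y^\Lambda(M)\simeq W\star E=
\sum_{\gamma\in\Gamma}W_\gamma\otimes E_\gamma$$
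in $D^b(\CC_Y)$. It is compatible with inclusions of classes.
\end{theorem}

\begin{proof}
We define a morphism of complexes
$$\mu:\sum_{\gamma\in\Gamma}\cQ_\Omega^\gamma\otimes E_\gamma
\longrightarrow\big[\cQ_\Omega\to\cQ_\Omega/\cQ_\Omega^\Lambda\big]$$
by $f\otimes(\lambda,h)\mapsto\lambda f$ in degree $0$, and by
$f\otimes g\mapsto\frac{g}{1-t}*f$ in degree $1$.

Let us check that $\mu$ is well defined. Let $g\in\Lambda_\gamma$ and
$\tilde g=g/(1-t)$. If $f$ is convergent, then $\tilde g*f$ is locally
dominated by $C(1-Ct)^{-1}\sum_jC^j|g_j|t^j$. This series lies in
$\Lambda$, because $C^j=O(e_\gamma(j))$. So $\mu$ is defined on each
$\cQ^\gamma_\Omega\otimes E_\gamma$, and by the exact sequence of
Lemma \ref{star} it is defined on their sum. It commutes with the
differentials, since $(\lambda{\bf 1}+h)*f\equiv\lambda f$ modulo
$\cO_\Omega^\Lambda$ for $h\in\Lambda_\gamma$ and
$f\in\cO_\Omega^{G(\gamma)}$. It commutes with $t$, since for such $f$
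$$\tilde g*(tf)-t(\tilde g*f)=g*(tf)\in\cO_\Omega^\Lambda.$$
It clearly commutes with $\cD_\Omega$, with multipliers and with
pull-backs. By Lemma \ref{star} the cone of $\mu$ is thus an
admissible complex.

We verify the hypothesis of Theorem \ref{transfer} for this cone. Let
$\Omega$ be a point and let $\delta=(s,c)$. If $s\leq1$, then
$1-\tau_\delta$ is bijective on every term. Let $s>1$. By Lemma
\ref{rankone} and the splitting in the proof of Lemma \ref{star}, the
operator $1-\tau_\delta$ is surjective on the source of $\mu$, with
kernel
$$\bigcup_{\gamma>\delta}e_\delta\otimes E_\gamma\simeq E_\delta.$$
It is surjective on the target too. Its kernel on $\cQ_\pt$ is
$\CC e_\delta$. Its kernel on $\CC[[t]]/\Lambda$ consists of the
classes of the $h*e_\delta$ with $(1-t)h\in\Lambda_\delta$, and
$h\mapsto(1-t)h$ identifies it with
$\Lambda_\delta/(1-t)\Lambda_\delta$. On the kernels $\mu$ is the
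projection
$$\big[\CC\oplus\Lambda_\delta\to\Lambda_\delta\big]\longrightarrow
\big[\CC\to\Lambda_\delta/(1-t)\Lambda_\delta\big].$$
This is a quasi-isomorphism, because $1-t$ is injective on
$\Lambda_\delta$.

By Theorem \ref{transfer}, $\cH om_D(P_\bullet,\mu)$ is a
quasi-isomorphism on $Y$. Its source is $W\star E$, and its target
represents $\Irr_Y^\Lambda(M)$.
\end{proof}

If $\Lambda$ is dilation invariant, then $\Lambda_{(s,c)}$ does not
depend on $c$. We denote it by $\Lambda_s$, and we speak of
monotonicity at $s$.

\begin{theorem}\label{perverse}
Let $\Lambda$ be dilation invariant. Then $\Irr_Y^\Lambda(M)$ is
represented by a complex with a finite filtration whose quotients are
$$\Gr_{s_j}(M)\otimes_\CC K(\Lambda_{s_j}/\CC[t]),\qquad
j=1,\dots,l.$$
For an open set $U\subset Y$ the following conditions are equivalent:
\begin{enumerate}
\item[i)] $\Irr_Y^\Lambda(M)$ is a perverse sheaf on $U$;
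\item[ii)] its stalks at the points of $U$ have finite-dimensional
cohomology;
\item[iii)] $\Lambda$ is monotone at every slope of $M$ on $U$.
\end{enumerate}
If they hold, then $\Irr_Y^{(s)}(M)\to\Irr_Y^\Lambda(M)$ is an
isomorphism on $U$, where $s$ is the largest element of
$\{1,s_1,\dots,s_l\}$ with $G(s)\subset\Lambda$.
\end{theorem}

\begin{proof}
The complex $W_s=\bigcup_cW_{(s,c)}$ represents $\Irr_Y^{(s)}(M)$, and
$W\star E=\sum_sW_s\otimes E_{(s,1)}$. By Lemma \ref{star} we may
replace $W_s$ by $W_{s_j}$, where $s_j$ is the largest slope not
exceeding $s$, or by $0$ if there is none. We obtain
$\sum_jW_{s_j}\otimes E_{(s_j,1)}$. The same lemma gives the
filtration, which is natural in $\Lambda$.

Assume {\em iii)}. We have ${\bf 1}\in\Lambda_{s_j}$ if and only if
$G(s_j)\subset\Lambda$. So, by Lemma \ref{scalar}, the inclusion
$G(s)\subset\Lambda$ induces an isomorphism over $U$ on each quotient.
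This proves the last assertion, and {\em i)} follows from Mebkhout's
theorem. Clearly {\em i)} implies {\em ii)}.

Assume that {\em iii)} fails. Call a slope on $U$ bad if $\Lambda$ is
not monotone at it. Let $Z\subset U$ be the union of the supports of
the $\Gr_s(M)$ with $s$ bad. Let $p$ be a generic point of a component
of $Z$, and let $i$ be the codimension of that component. By
perversity, $\Gr_s(M)_p$ is concentrated in degree $i$ for all bad
$s$. It is nonzero for at least one of them. By Lemma \ref{scalar},
the stalks at $p$ of all the quotients have finite-dimensional
cohomology in degrees other than $i+1$. At least one has
infinite-dimensional cohomology in degree $i+1$. The long exact
sequences show that $\cH^{i+1}(\Irr_Y^\Lambda(M))_p$ has infinite
dimension.
\end{proof}

\begin{remark}\label{DC}
Let $\Lambda=\Lambda\{w\}$, and assume
$C^{-1}w_k^{1/k}\leq w_k/w_{k-1}\leq Cw_k^{1/k}$. This holds for
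log-convex weights of moderate growth. Put $u_k=w_k/k!^{s-1}$. Then
{\em $\Lambda$ is monotone at $s$ if and only if $u_k^{1/k}$ either
tends to $0$ or is bounded away from $0$.}

Indeed, $u_k/u_{k-1}$ is comparable with $u_k^{1/k}$. So for all large
$\rho$ the sequence $\rho^ku_k$ is eventually decreasing in the first
case and increasing in the second. In the remaining case $\rho^ku_k$
is unbounded for large $\rho$, while ${\bf 1}\notin\Lambda_s$. An
eventually monotone majorant would tend to infinity, so it cannot lie
in $\Lambda_s$.
\end{remark}

\section{Description of $\Irr_Y^\Lambda(M)_p$ for $p\in Y$}
\label{sec-stalks}

\begin{theorem}\label{stalks}
For every $p\in Y$ there is a unique finite family $\cB_p(M)$ of
triples $(i,\delta,\delta')$, with $i\in\ZZ$,
$\delta\in\overline\Gamma$, $\delta'\in\overline\Gamma\cup\{\infty\}$
and $\delta<\delta'$, such that
$$\Irr_Y^\Lambda(M)_p\simeq\bigoplus_{(i,\delta,\delta')\in\cB_p(M)}
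K(\Lambda_\delta/\Lambda_{\delta'})[-i]$$
for all growth classes $\Lambda$, compatibly with inclusions. The
orders of the rates that occur belong to $\Sigma$. For $p$ in a dense
Zariski open set, all the triples have the form $(0,\delta,\infty)$
with $\delta\in\Gamma$.
\end{theorem}

We need to know how $\Irr_Y^{(s,c)}(M)$ depends on the type $c$. Write
$s-1=\alpha/q$ with $\alpha,q$ positive integers, and put
$G(s,\infty)=G(s)$. Let $\pi:Y\times\CC\to Y$ be the projection, and
let $z$ be the coordinate on $\CC$.

\begin{lemma}\label{borel}
There is a holonomic module $M_s$ over the Weyl algebra in $(y,z)$,
with holomorphic solution complex $F$, such that for
$0<c<c'\leq\infty$ the cone of
$\Irr_Y^{(s,c)}(M)\to\Irr_Y^{(s,c')}(M)$ is
$$\RR\pi_!\big(F|_{\{(c')^{-q}<|z|\leq c^{-q}\}}\big)[1].$$
\end{lemma}

\begin{proof}
Put $N=R\otimes_DM$ and $\cF=\cQ_Y^{G(s,c')}/\cQ_Y^{G(s,c)}$. Let
$R_q=\bigoplus_jBt^{qj}$, and let $\cF_0\subset\cF$ be the subsheaf
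coming from the series in $t^q$. Then
$\cF=\bigoplus_{0\leq j<q}t^j\cF_0\simeq\cH om_{R_q}(R,\cF_0)$. So the
cone is
$$\RHom_R(N,\cF)\simeq\RHom_{R_q}(N,\cF_0).$$
Put $z=\theta^\alpha t^q$ and $z\partial_z=\theta/q$. This identifies
$R_q$ with the ring $R$ in the variables $(y,z)$. By Lemma
\ref{mellin}, the $R_q$--module $N$ is the localization of a holonomic
module $M_s$ in these variables.

The formal Borel transform
$$\sum_lf_lt^{ql}\longmapsto\sum_l\frac{f_l}{(q^l\,l!)^\alpha}\,z^l$$
is compatible with this identification. By Stirling's formula,
$e_{(s,c)}(ql)=l^{O(1)}c^{ql}(q^l\,l!)^\alpha$. So the germs at $p$ of
class $G(s,c)$ correspond to the functions holomorphic near the closed
disc $\{p\}\times\{|z|\leq c^{-q}\}$. By Cartan's theorem B, the
solution complex of $M_s$ with values in this sheaf on $Y$ is
$\RR\pi_*(F|_{\{|z|\leq c^{-q}\}})$. The same holds for $c'$. The cone
of the restriction map from the larger disc to the smaller one is the
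complex in the statement.
\end{proof}

By Kashiwara's theorem \cite{Kas} the complex $F$ is constructible,
and the stratification can be chosen algebraic (see
\cite[Ch. 4]{HTT}). Taking $c'=\infty$, we see that
$\Irr_Y^\gamma(M)$ is $\RR$--constructible for every
$\gamma\in\Gamma$. In particular its stalks have finite-dimensional
cohomology.

\begin{proof} {\bf [Theorem \ref{stalks}]}
For each $s$, the cohomology of $F|_{\{p\}\times\CC^*}$ is locally
constant outside a finite set of singular points. Call $(s,c)$
{\em critical} if $c=0$ or if the circle $|z|=c^{-q}$ contains a
singular point. Let $\delta_1<\dots<\delta_e$ be the critical rates
with $s\in\Sigma$ and $s>1$, and put $\delta_{e+1}=\infty$.

We claim that $W_{\gamma,p}\to W_{\gamma',p}$ is a quasi-isomorphism
if $\gamma=(s,c)<\gamma'=(s',c')$ and no $\delta_j$ lies in
$[\gamma,\gamma')$. For $s=s'$ this follows from Lemma \ref{borel} if
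$s\in\Sigma$, and from Corollary \ref{gap} if $s\notin\Sigma$. For
$s<s'$ we use $G(\gamma)\subset G(s)\subset G(\gamma')$. The first
inclusion is a direct limit of inclusions of the previous kind.
Corollary \ref{gap} applies to the second, because $\Sigma$ does not
meet $(s,s']$. In the same way, $W_{\gamma,p}$ is acyclic for
$\gamma\leq\delta_1$.

Put $W^j=\bigcup_{\gamma\leq\delta_{j+1}}W_{\gamma,p}$ for
$0\leq j\leq e$. By Lemma \ref{star}, in Theorem \ref{formula} we may
replace $W_{\gamma,p}$ by $W^j/W^0$ for
$\delta_j<\gamma\leq\delta_{j+1}$, and by $0$ for
$\gamma\leq\delta_1$. We now have a complex of vector spaces with a
finite filtration whose steps have finite-dimensional cohomology. It
is filtered quasi-isomorphic to a finite-dimensional filtered complex.
By Gaussian elimination \cite{Bar}, the latter is a direct sum of
complexes of two kinds.

A summand of the first kind has one generator $x$, of degree $i$,
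which is present exactly for $\gamma>\delta$. It contributes
$E_\delta[-i]\simeq K(\Lambda_\delta/\Lambda_\infty)[-i]$. A summand
of the second kind has in addition a generator $x'$ with $dx'=x$,
present exactly for $\gamma>\delta'$, where $\delta'\geq\delta$. It
contributes the cone of $E_{\delta'}[-i]\to E_\delta[-i]$, that is
$K(\Lambda_\delta/\Lambda_{\delta'})[-i]$. We discard it if
$\delta'=\delta$. This proves existence.

For $\Lambda=G(\gamma)$, Lemma \ref{scalar} shows that
$K(\Lambda_\delta/\Lambda_{\delta'})$ is $\CC$ if
$\delta<\gamma\leq\delta'$, and is acyclic otherwise. Hence, for
$\gamma\leq\gamma'$, the rank of
$H^iW_{\gamma,p}\to H^iW_{\gamma',p}$ is the number of triples of
degree $i$ with $\delta<\gamma\leq\gamma'\leq\delta'$. These numbers
determine the family. The last assertion follows from uniqueness,
(\ref{dual}) and Lemmas \ref{generic} and \ref{rankone}.
\end{proof}

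\begin{remark}
Type zero and positive degrees do occur. Let $n=2$, and let $M$ be
defined by the commuting operators $x_1\partial_1-\theta$ and
$1-\theta tx_1$. Their symbols form a regular sequence, so their
Koszul complex resolves $M$. On $\cQ^{(s,c)}_{Y,0}$, the kernel and
the cokernel of the first operator are both $G(s)/G(1)$ in the
variable $x_1t$. By Lemma \ref{rankone}, $\cB_0(M)$ consists of
$(0,(2,0),\infty)$ and $(1,(2,0),\infty)$.
\end{remark}

\subsection{Computation of the rates}

Give $x_j$ and $\partial_j$ the weights $0$ and $1$ for $j<n$. Give
$x_n$ and $\partial_n$ the weights $1-s$ and $s$. Then
$\gr D=\CC[x,\xi]$. We denote by $\Ch^s(M)$ and $\Cyc^s(M)$ the
characteristic variety and the characteristic cycle of $M$ for this
filtration (\cite{Lau1}, \cite{SW}). We write
$\eta=(\xi_1,\dots,\xi_m)$.

\begin{theorem}\label{rates}
Let $s>1$ be rational.
\begin{enumerate}
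\item[i)] For $p$ in a dense Zariski open subset of $Y$ and all $c>0$,
the multiplicity of $(0,(s,c),\infty)$ in $\cB_p(M)$ is the number of
points of $\Ch^s(M)$ with
$$y=p,\qquad x_n\xi_n=1,\qquad|\xi_n|=c.$$
Each point is counted with the multiplicity in $\Cyc^s(M)$ of the
component that contains it.
\item[ii)] Let $p\in Y$ be arbitrary. If a rate $(s,c)$ with $c>0$
occurs in a triple of $\cB_p(M)$, then there is a sequence in
$\Ch^s(M)$ along which
$$y\to p,\qquad x_n\xi_n\to1,\qquad|\xi_n|\to c,\qquad
|y-p|\,|\eta|\to0.$$
\end{enumerate}
\end{theorem}

\begin{proof}
We first compare $\Cyc^s(M)$ with the ordinary characteristic cycle
$\Cyc(M_s)$. The weights extend to $R$, the weight of a rational
function of $\theta$ being its degree, and
$\gr R=\CC[x,\xi,(x_n\xi_n)^{-1}]$. Holonomic modules are cyclic, so
we can write $M=D/I$. Every element of $RI$ has the form
$b(\theta)^{-1}t^{-j}P$ with $P\in I$. Hence the quotient filtration
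of $N=R/RI$ has graded module $\gr(M)[(x_n\xi_n)^{-1}]$.

In $R_q$ the elements $z$ and $\partial_z$ have weights $0$ and $1$.
So the same argument, applied to $M_s$ and its order filtration, gives
a second filtration of $N$. Its graded module is
$\gr(M_s)[(z\zeta)^{-1}]$, where $\zeta$ is the symbol of
$\partial_z$. Both filtrations are finitely generated over $R_q$. By
the usual comparison through adjacent filtrations (see
\cite[App. D]{HTT}), the two graded modules have the same support and
the same cycle over $\gr R_q$. The inclusion $\gr R_q\subset\gr R$
defines an unramified covering $\phi$ of degree $q$, given by
$$z=(x_n\xi_n)^\alpha x_n^q,\qquad z\zeta=x_n\xi_n/q,$$
with $y$ and $\eta$ unchanged. Thus $\phi$ maps the part
$x_n\xi_n\neq0$ of $\Ch^s(M)$ onto the part $z\zeta\neq0$ of
$\Ch(M_s)$, and
\begin{equation}\label{cycles}
\phi_*\big(\Cyc^s(M)|_{x_n\xi_n\neq0}\big)=\Cyc(M_s)|_{z\zeta\neq0}.
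\end{equation}
If $x_n\xi_n=1$, then $|z|=|\xi_n|^{-q}$.

{\em i)} For generic $p$, the line $\{p\}\times\CC$ meets the singular
locus of $M_s$ transversally, at generic points of hypersurfaces. At
such a point the Euler characteristic of $F$ drops by the multiplicity
of the conormal bundle of the hypersurface in $\Cyc(M_s)$. This is
Kashiwara's index theorem (see \cite[Sec. 4.6]{HTT}). Take Euler
characteristics in Lemma \ref{borel}, with $c'$ slightly larger than
$c$. We find that the multiplicity of $(0,(s,c),\infty)$ is the sum of
these drops over the circle $|z|=c^{-q}$. This is the number of points
of $\Cyc(M_s)$ with $y=p$, $z\zeta=1/q$ and $|z|=c^{-q}$. Now use
(\ref{cycles}).

{\em ii)} By the proof of Theorem \ref{stalks} the rate $(s,c)$ is
critical. So the microsupport of $F|_{\{p\}\times\CC}$ contains a
point $(z_0,\zeta_0)$ with $|z_0|=c^{-q}$ and $\zeta_0\neq0$. The
microsupport of $F$ is $\Ch(M_s)$ \cite[Th. 11.3.3]{KS}. By the
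estimate for inverse images \cite[Cor. 6.4.4]{KS}, there is a sequence
in $\Ch(M_s)$ with $(y,z,\zeta)\to(p,z_0,\zeta_0)$ and
$|y-p|\,|\eta|\to0$. Since $\Ch(M_s)$ is conic, we may assume
$z_0\zeta_0=1/q$. It remains to lift the sequence through $\phi$.
\end{proof}

\section{The hypergeometric system associated with a pointed matrix}
\label{sec-gkz}

Let $A=(a_1\cdots a_n)$ be an integer $d\times n$ matrix whose columns
generate $\ZZ^d$ and lie in an open half-space. Let $\beta\in\CC^d$.
The holonomic module $M_A(\beta)$ is the quotient of $D$ by the left
ideal generated by the binomials $\partial^u-\partial^{u'}$ with
$Au=Au'$ and by the $d$ entries of $\sum_ja_jx_j\partial_j-\beta$.

We identify a face of a polytope below with the set of indices of the
given points that lie on it. M. Schulze and U. Walther \cite{SW} (see
also \cite[Th. 2.2]{BF}) proved that, for every $\beta$, the
components of $\Ch^s(M_A(\beta))$ are the closures of the sets
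$$C^\kappa=\Big\{(x,\xi):\ \sum_{j\in\kappa}x_j\xi_ja_j=0,\ \
\xi_j=0\ (j\notin\kappa),\ \ \xi_j=v^{a_j}\ (j\in\kappa)
\mbox{ for some }v\in(\CC^*)^d\Big\}.$$
Here $\kappa$ runs over the faces of $\conv(0,a_1,\dots,a_m,a_n/s)$
that do not contain $0$.

Let $\sigma$ be a nonempty face of $\conv(0,a_1,\dots,a_m)$ that does
not contain $0$. Let $h_\sigma$ be the linear form on its span
$\QQ\sigma$ that equals $1$ on $\sigma$. We denote by $\cT$ the set of
those $\sigma$ for which $a_n\in\QQ\sigma$ and
$s_\sigma:=h_\sigma(a_n)>1$. On the torus
$T_\sigma=\Hom(\ZZ\sigma+\ZZ a_n,\CC^*)$ we consider the map
$$\chi_{\sigma,p}(v)=\sum_{j\in\sigma}p_jv^{a_j}a_j+a_n\in\CC^d.$$
Its zeros are the critical points of
$\sum_{j\in\sigma}p_jv^{a_j}+\log v^{a_n}$.

For $\sigma\in\cT$, a supporting form of $\sigma$ shows that
$\sigma\cup\{n\}$ is one of the faces $\kappa$ for $s=s_\sigma$. Let
$\mu_\sigma(\beta)\geq1$ be the multiplicity of the corresponding
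component in $\Cyc^{s_\sigma}(M_A(\beta))$. It is computed in
\cite[Th. 4.21]{SW} when the rank does not jump at $\beta$, and in
\cite[Th. 4.1]{BF} for all $\beta$. If $\sigma$ spans $\QQ^d$, then
$\mu_\sigma(\beta)=[\ZZ^d:\ZZ\sigma+\ZZ a_n]$ for all $\beta$, by
\cite[Th. 4.21]{SW} and \cite[Cor. 5.1]{BF}.

\begin{theorem}\label{gkz}
Let $\beta\in\CC^d$ be arbitrary.
\begin{enumerate}
\item[i)] For $p$ in a dense Zariski open subset of $Y$, the family
$\cB_p(M_A(\beta))$ consists of the triples
$$\big(0,\,(s_\sigma,|v^{a_n}|),\,\infty\big),\qquad\sigma\in\cT,\quad
v\in T_\sigma,\quad\chi_{\sigma,p}(v)=0,$$
each repeated $\mu_\sigma(\beta)$ times.
\item[ii)] At any $p\in Y$, let $(s,c)$ with $c>0$ be a rate that
occurs in $\cB_p(M_A(\beta))$. Then $s=s_\sigma$ for some
$\sigma\in\cT$, and there is a sequence in $T_\sigma$ along which
$\chi_{\sigma,p}(v)\to0$ and $|v^{a_n}|\to c$.
\end{enumerate}
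\end{theorem}

\begin{proof}
A point of $C^\kappa$ with $x_n\xi_n\neq0$ can exist only if
$n\in\kappa$ and $a_n$ lies in the span of
$\sigma=\kappa\setminus\{n\}$. A supporting form of $\kappa$ then
shows that $\sigma\in\cT$ and $s=s_\sigma$. The points of $C^\kappa$
with $y=p$ and $x_n\xi_n=1$ correspond bijectively to the zeros of
$\chi_{\sigma,p}$.

The boundary of $C^\kappa$ has dimension less than $n$. It is stable
under the $\CC^*$--action defined by the weights, which rescales
$x_n\xi_n$. So its intersection with $(x_n\xi_n=1)$ has dimension less
than $m$, and it misses the fibre $y=p$ for generic $p$. Only finitely
many orders $s$ are involved, so {\em i)} follows from Theorems
\ref{stalks} and \ref{rates}.

For {\em ii)}, take the sequence given by Theorem \ref{rates}. After
perturbing it and passing to a subsequence, we may assume that it lies
in one set $C^{\sigma\cup\{n\}}$. Then
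$$\chi_{\sigma,p}(v)=\sum_{j\in\sigma}(p_j-x_j)\xi_ja_j+
(1-x_n\xi_n)a_n\longrightarrow0.\qedhere$$
\end{proof}

\begin{remark}
One slope can carry several types. For
$A=\left(\begin{smallmatrix}1&1&1&2\\0&1&2&1\end{smallmatrix}\right)$
the only element of $\cT$ is $\sigma=\{1,2,3\}$, with $s_\sigma=2$ and
$\mu_\sigma(\beta)=1$. So for every $\beta$ and generic $p$ the formal
solutions modulo convergent series form a plane. It has a basis of
series of order $2$ whose exact types are
$$\frac{1}{|\lambda|\,|p_2+2p_3\lambda|^2},\qquad
\mbox{where }3p_3\lambda^2+p_2\lambda-p_1=0.$$
\end{remark}

\subsection{The case of a plane monomial curve}

\begin{corollary}\label{plane}
Let $A=(a\,\,b)$ with $0<a<b$ coprime. Let $\beta\in\CC$ and let
$\Lambda$ be any growth class. Then $\Irr_Y^\Lambda(M_A(\beta))_0=0$.
For $p\in Y\setminus\{0\}=\CC^*$ we have
$$\Irr_Y^\Lambda(M_A(\beta))_p\simeq
K(\Lambda_{\delta(p)}/\CC[t])^{\oplus a},\qquad
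\delta(p)=\Big(\frac ba,\ \Big|\frac{b}{ap}\Big|^{b/a}\Big).$$
Thus $\cH^0$ has dimension $a$ at $p$ if $e_{\delta(p)}\in\Lambda$,
and it is zero otherwise. The stalk of $\cH^1$ is zero if $\Lambda$ is
monotone at $\delta(p)$, and it has infinite dimension otherwise.
There is no other cohomology.
\end{corollary}

\begin{proof}
The only element of $\cT$ is $\sigma=\{1\}$. We have $s_\sigma=b/a$,
$\mu_\sigma(\beta)=1$ and $\chi_{\sigma,p}(v)=apv^a+b$. So for generic
$p$ the family $\cB_p$ consists of $a$ copies of
$(0,\delta(p),\infty)$. The map
$(x_1,x_2)\mapsto(\lambda^ax_1,\lambda^bx_2)$ preserves the system. It
pulls the stalk of $\cQ_Y^{(s,c)}$ at $\lambda^ap$ back to the stalk
of $\cQ_Y^{(s,|\lambda|^bc)}$ at $p$. Since the classes $G(\gamma)$
determine $\cB_p$, the description holds for all $p\neq0$.

At the origin we argue as in \cite[Sec. 4]{FC1}. Put
$L_\beta=ax_1\partial_1+b\theta-\beta$. By the free resolution in
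\cite[Sec. 3]{FC1}, the solution complex with values in a module
vanishes if $L_\beta$ and $L_{\beta-ab}$ are bijective on it. For
large $k$, the inverse of $L_\beta$ on the coefficient of $t^k$ is
$$g\longmapsto\int_0^1g(\lambda^ax_1)\lambda^{bk-\beta-1}\,d\lambda.$$
It has norm at most $1$ on each disc centered at $0$. So $L_\beta$ is
bijective on $\cQ_{Y,0}^\Lambda$ for all $\beta$.
\end{proof}

\begin{remark}
For this system (G3) can be dropped. Suppose that $\Lambda$ satisfies
only (G1) and (G2). The series $u$ with $u(\rho t)\in\Lambda$ for some
$\rho>1$ form a growth class $\Lambda^\circ$. We claim that $\Lambda$
and $\Lambda^\circ$ give the same irregularity complex.

At the origin the proof above applies. At $p\neq0$ put
$\omega=\log(x_1/p)$, so that $L_\beta$ acts on the coefficient of
$t^k$ as $a\partial_\omega+bk-\beta$. On the disc $|\omega|\leq r$,
integration along segments starting at $-r$ gives a right inverse that
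is bounded uniformly in $k$. So $L_\beta$ is surjective on both
$\cO_{Y,p}^\Lambda$ and $\cO_{Y,p}^{\Lambda^\circ}$. Its kernel
consists of series $\sum h_ke^{(\beta-bk)\omega/a}t^k$. If such a
series is of class $\Lambda$ on a disc, it is of class $\Lambda^\circ$
on any smaller concentric disc. Hence $L_\beta$ is bijective on
$\cO_{Y,p}^\Lambda/\cO_{Y,p}^{\Lambda^\circ}$ for all $\beta$, and the
claim follows.
\end{remark}

\section*{Conclusions}

1) For $\Lambda=G(s)$, Corollary \ref{plane} gives back the stalks
computed in \cite{FC1}. For $\Lambda=G(b/a,c)$ the stalk is $\CC^a$ if
$|x_1|>(b/a)c^{-a/b}$, and it is zero otherwise. So the single jump of
the Gevrey filtration is refined by a continuous family of
$\RR$--constructible sheaves. They have finite-dimensional stalks but
they are not $\CC$--constructible. Dilation invariance is therefore
needed in Theorem \ref{perverse}.

2) Perversity can fail in a class arbitrarily close to a Gevrey class.
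For large $k$ let
$$w_k=k!^{\,b/a-1}\exp\big(k\sqrt{\log k}\,\sin(\log\log k)\big).$$
Then $G(s')\subset\Lambda\{w\}\subset G(s'')$ whenever
$1\leq s'<b/a<s''$. By Remark \ref{DC} this class is not monotone at
$b/a$. For $A=(a\,\,b)$ and any $\beta$, the irregularity complex has
$\cH^0=0$, while $\cH^1$ has infinite dimension at every $p\neq0$.
Theorem \ref{perverse} shows that, among dilation invariant classes,
failure of monotonicity at a slope is the only obstruction to
perversity. It also shows that these classes produce no perverse
sheaves other than those of Mebkhout.

3) Two points are left open. The proof of Theorem \ref{transfer}
compactifies the lines of $Y$, so it uses that the coefficients of $M$
are polynomials. We do not treat holonomic modules with arbitrary
analytic coefficients. Also, Theorem \ref{stalks} holds at all points,
but for a general matrix $A$ we have made $\cB_p(M_A(\beta))$ explicit
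only for generic $p$. At the other points Theorem \ref{gkz} gives only
a necessary condition on the positive types.

\end{document}
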